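# Diffractive Trace Formula for Rydberg Atoms with General Cores

Claude

*Autonomous unpublished manuscript*

**Abstract.** The level density of a Rydberg atom in external fields differs from that of hydrogen by diffractive terms, which have so far been obtained by wave matching, at leading order and for isolated orbits. We prove a formula for this difference that holds to all orders in $\hbar$, for any short-range core and for fields with no symmetry. Its explicit leading term and its error bound remain valid through every bifurcation and down to zero field. We also show that core-induced modulations cannot in general be attributed to classical chaos: a screened Coulomb core produces a peak at a time at which the classical model has no periodic orbit.

---

The Gutzwiller trace formula [1] relates oscillations in the density of states to classical periodic orbits, and diamagnetic hydrogen has long been its standard physical test [2]. In other atoms the Rydberg electron also meets an ionic core, whose size is comparable to the local wavelength. Dando, Monteiro and Owen [3] accounted for the core by adding diffractive orbits [4], with a diffraction constant taken from quantum defect theory. For $s$-wave scattering in a magnetic field they found a factor of order $\sqrt\hbar$ per core encounter, in close agreement with computed spectra. Their formula rests on wave matching and has no error estimate. It is worked out for axial symmetry, and it overestimates the peak they call $D_2$, which lies near a bifurcation.

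More is known about photoabsorption. Closed orbit theory [5] has been extended to core scattering [6], recast in terms of scattering matrices [7], and applied to crossed fields [8] and molecules [9]. Bifurcations have been treated one type at a time [8,10]. These are again matching arguments. Rigorous diffractive trace formulas exist for a delta potential on a manifold [11], where there is one partial wave and no Coulomb singularity.

A competing description puts a model core potential into the classical Hamiltonian and sums the many unstable orbits that result [12]. Reference [3] left open whether core effects are due to chaos or to diffraction. Numerical comparisons favour diffraction [13].

In this Letter we prove a trace formula for the difference between the spectra of a one-electron model atom and of hydrogen. The core may be non-spherical and may scatter in all partial waves. The fields need have no symmetry, and nothing is assumed about the classical orbits. Diffractive terms of the kind found in Ref. [3] and the Rydberg formula both follow as limiting cases. We then give an example in which the description by classical orbits provably fails.

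We use scaled units, in which $r$ Bohr radii become $|x|=\hbar^2r$ and energies are measured in $\hbar^2$ Hartree. For a magnetic field $\gamma$ one may take $\hbar=\gamma^{1/3}$. The two Hamiltonians are

$$H_0=\tfrac12(-i\hbar\nabla+A)^2-\frac1{|x|}+U,\qquad H=H_0+\hbar^{-2}W(x/\hbar^2).\tag{1}$$

The potentials $A$ and $U$ are smooth and real, with $A(0)=0$. Derivatives of $A$ of order at least one, and of $U$ of order at least two, are bounded. Uniform electric and magnetic fields at any angle are therefore included. At each radius, $W$ acts on the angular variables as a bounded self-adjoint operator, with

$$\|W(r)\|\le C_N\,r^{-1}(1+r)^{-N}\quad\text{for every }N.\tag{2}$$

This allows local non-spherical cores and $l$-dependent potentials. A potential acting only on $l=0$ gives the model of Ref. [3].

At large $r$, the zero-energy solutions for the field-free atom behave as

$$r^{-3/4}\left[e^{-i(\sqrt{8r}-3\pi/4)}f(n)+e^{i(\sqrt{8r}-3\pi/4)}(\mathcal Sf)(n)\right],\qquad n\in S^2.\tag{3}$$

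Let $\tau(n,n')$ be the kernel of $\mathcal S-1$. For a spherical core, $\tau=\sum_{lm}(e^{2i\delta_l}-1)Y_{lm}(n)Y^*_{lm}(n')$.

We examine the difference spectrum through a smooth time window $g$, compactly supported in $(0,T_0)$:

$$\Delta(E)={\rm Tr}\left[F\!\left(\frac{H-E}\hbar\right)-F\!\left(\frac{H_0-E}\hbar\right)\right],\qquad F(\zeta)=\int g(t)e^{-it\zeta}dt.\tag{4}$$

The spectrum need not be discrete. Since we scan the energy at fixed field, peaks are labelled by time, whereas Ref. [3] labels them by scaled action.

The classical input comes from hydrogen alone. We use Kustaanheimo–Stiefel coordinates [14], $x_a=u^\dagger\sigma_au/8$, with $u\in\mathbb C^2=\mathbb R^4$ and $|x|=|u|^2/8$. Functions of $x$ become functions of $u$ that are invariant under the circle $u\to e^{i\vartheta}u$, and $dx\propto|x|\,du$. On such functions

$$P=|x|(H_0-z)=(-i\hbar\nabla_u+\tilde A)^2-1+|x|(U-z),\tag{5}$$

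where $\tilde A=O(|u|^3)$ is the pull-back of $A$.

Let $(q,\xi)$ be the trajectory of $p=|\xi+\tilde A|^2-1+|x|(U-E)$ that leaves $u=0$ with unit momentum $\omega\in S^3$. We label its points by $\alpha=(s,\omega)$, where $s$ is the evolution parameter. The physical time is $t=\int|x|\,ds$ and the action is $S=\int\xi\cdot dq$.

Let $Z$ be $\det\partial_\alpha(q+i\xi)$, divided by its value at $s=0$. It never vanishes. Indeed, $dS=\xi\cdot dq$ makes $(\partial q)^T\partial\xi$ symmetric, so

$$(\partial q+i\partial\xi)^\dagger(\partial q+i\partial\xi)=(\partial q)^T\partial q+(\partial\xi)^T\partial\xi,$$

which is positive because $\alpha\mapsto(q,\xi)$ is an immersion. We continue $Z^{1/2}$ from the value 1 at $s=0$.

The directions $n$ of $x(\omega)$ and $n'$ of $x(\xi)$ are those of departure and arrival. The quantities $t$, $S$, $Z$, $|q|$, $\xi\cdot q$ and $n'$ depend on $\omega$ only through $n$. Fix a small $\rho>0$. Let $\Omega$ be the set of $(s,n)$ with $t\le T_0$ at which the trajectory has left the ball $|u|\le3\rho$ and is back inside $|u|<\rho$. On $\Omega$, $t$ exceeds some $t_0>0$. Define

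$$d\mu=\left(\frac2{\pi\hbar}\right)^{1/2}Z^{1/2}\exp\left[\frac i\hbar(S-\xi\cdot q)-\frac{|q|^2}{2\hbar}\right]ds\,dn.\tag{6}$$

Inside the ball, $d^2|q|^2/ds^2=8+O(\rho^2)$. Each passage therefore adds $O(1)$ to $\int|d\mu|$, and the total is bounded as $\hbar\to0$.

Our main result is that, under assumptions (1) and (2) alone,

$$\boxed{\;\Delta(E)=\sum_{1\le k\le T_0/t_0}\left[\frac1k\int_{\Omega^k}T\,g(T)\prod_{j=1}^k\tau(n_{j+1},n_j')\,d\mu_j+O(\hbar\mathcal M_k)\right]+O(\hbar^\infty).\;}\tag{7}$$

Here $T=t_1+\dots+t_k$ and $n_{k+1}=n_1$. The quantity $\mathcal M_k=O(1)$ is the integral of $\prod|d\mu_j|$ over the set where $T\in{\rm supp}\,g$.

The error terms have complete expansions in integer powers of $\hbar$. Each coefficient is the integral against $\prod d\mu_j$ of a smooth, $\hbar$-independent function that is linear in $g(T)$ and its derivatives. All estimates are uniform when $E$ and the fields range over a compact smooth family.

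To prove Eq. (7), we first reduce $\Delta$ to an operator that lives on the core. Let $G=(H-z)^{-1}$ and $G_0=(H_0-z)^{-1}$. The bound $\|G\|\le1/{\rm Im}\,z$, Hardy's inequality and interior elliptic regularity in three dimensions give

$$\sup_{|x|\le R}|Gf(x)|\le C\left(R+|z|+\hbar^{-1}+({\rm Im}\,z)^{-1}\right)^C\|f\|,\tag{8}$$

and the same holds for $G_0$.

Write the core term as $b\hat wb$, where $b$ is radial, $b^2$ is the norm of that term on each sphere, and $\|\hat w\|\le1$. By Eqs. (2) and (8), $bG$ and $bG_0$ are Hilbert–Schmidt with polynomially bounded norms. Hence $G-G_0=-G_0b\hat wbG$ is trace class.

Put $y=u/\hbar$ and fix a small $\epsilon>0$. The same estimates show that cutting off the core at $|y|=\hbar^{-\epsilon}$ changes $\Delta$ by $O(\hbar^\infty)$, so we make this cut.

Set $z=E+\hbar\zeta$ and $K=\hat wbG_0b$. Since $F$ decays in the lower half-plane, Cauchy's theorem and the resolvent identity give

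$$\Delta=-\frac1{2\pi i}\int F(\zeta)\,{\rm Tr}\left[(1+K)^{-1}\partial_\zeta K\right]d\zeta\tag{9}$$

along any horizontal line above the real axis. Following a standard device [15], we take ${\rm Im}\,\zeta=\Lambda\ln(1/\hbar)$ with $\Lambda$ large. On this line $|F|\le C_N\hbar^{-\Lambda T_0}|\zeta|^{-N}$, so only the segment $|{\rm Re}\,\zeta|\le\hbar^{-\epsilon}$ matters.

We work within unit distance of that segment, so that Cauchy's estimate controls $\zeta$-derivatives. We call an error *negligible* if it is $O(\hbar^{\Lambda(T_0+1)-C})$ with $C$ independent of $\Lambda$. Such an error adds $O(\hbar^{\Lambda-C})$ to $\Delta$. Every expansion below is carried far enough for its remainder to be negligible.

Multiplication by $|x|^{1/2}$ turns $K$ into $\hat wvP^{-1}v$, acting on the invariant functions in $L^2(dy)$. Here $v^2=r\|W(r)\|$ with $r=|y|^2/8$, which is bounded, rapidly decreasing and, apart from the cut, independent of $\hbar$. The core has thus become a fixed potential $w=v\hat wv$ in a four-dimensional wave equation of unit wavenumber.

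We next solve this limiting problem. Let $R_+=(-\nabla_y^2-1-i0)^{-1}$ and $K_0=\hat wvR_+v$, a compact operator. We claim that $1+K_0$ is invertible.

Suppose $(1+K_0)f=0$, and put $\psi=R_+vf$, so that $vf=-w\psi$. Then $\langle vf,R_+vf\rangle$ is real, and so the Fourier transform of $vf$ vanishes on the unit sphere. It follows that $|y|^N\psi$ is in the Sobolev space $H^2$ for every even $N$. Now use the inequality [16, Prop. 14.7.1]

$$2\kappa\int|y|^\kappa|\psi|^2dy\le\int|y|^{\kappa+2}|(\nabla^2+1)\psi|^2dy.$$

It holds for $\kappa>0$ and test functions supported away from 0, and it extends to our $\psi$ for large $\kappa$. Its right side is $\int|y|^{\kappa+2}|w\psi|^2\le C\int|y|^\kappa|\psi|^2$, with $C$ independent of $\kappa$. Thus $\psi=0$ and $f=0$, as claimed.

Define $\mathcal T=v(1+K_0)^{-1}\hat wv$ and $e_\omega=e^{i\omega\cdot y}$. The solutions (3) are $(1-R_+\mathcal T)\int f(\omega)e_\omega\,d\omega$, with $f$ invariant and therefore even. At large $|y|=\sqrt{8r}$,

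$$\int fe_\omega\,d\omega\sim2(2\pi)^{3/2}|y|^{-3/2}\cos(|y|-3\pi/4)\,f(y/|y|),$$

$$R_+\varphi\sim\tfrac i2(2\pi)^{-3/2}|y|^{-3/2}e^{i(|y|-3\pi/4)}\hat\varphi(y/|y|),\tag{10}$$

where $\hat\varphi(\eta)=\int e^{-i\eta\cdot y}\varphi\,dy$. So $\mathcal S-1$ has the kernel $-\frac i2(2\pi)^{-3}\langle e_\omega|\mathcal T|e_{\omega'}\rangle$ on $S^3$. Let $\Pi$ denote the average over the circle. Since $d\omega$ projects to $(\pi/2)\,dn$,

$$\langle e_\omega|\mathcal T\,\Pi|e_{\omega'}\rangle=32\pi^2i\,\tau(n,n').\tag{11}$$

In particular, $\tau$ is smooth.

We now construct $P^{-1}\varphi$ for a source $\varphi=vf$, beginning with the wave that leaves the core directly. Let $\beta(\eta)$ be a radial cutoff, equal to 1 near $|\eta|=1$ and supported in $\frac12<|\eta|<\frac32$. For $|u|\le4\rho$, $p$ is elliptic on the support of $1-\beta$. The usual elliptic parametrix $Q_e$ [17] therefore inverts $P$ on $(1-\beta(-i\nabla_y))\varphi$. Its symbol is polynomial in $\zeta$, and $Q_e\varphi$ is negligible for $|u|\ge\rho$.

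For the rest of the source we use

$$Q_h\varphi=\frac i{\hbar(2\pi)^4}\int_0^\infty ds\int d\eta\;\chi(s)\beta(\eta)\hat\varphi(\eta)\,c\,e^{i\Sigma/\hbar}.\tag{12}$$

Here $ce^{i\Sigma/\hbar}$ is the short-time WKB solution of $i\hbar\partial_s\psi=P\psi$ with initial value $e^{i\eta\cdot u/\hbar}$. The cutoff $\chi$ equals 1 up to $s=8\rho$ and vanishes beyond $16\rho$. The amplitude $c$ is $\exp(i\zeta\int|x|ds)$ times a series in $\hbar$ with coefficients polynomial in $\zeta$. The phase is

$$\Sigma=u\cdot\eta-s(\eta^2-1)+O\big(s(s+|u|)^2\big).$$

For a source point $y'$, the $\eta$-gradient of $\Sigma-\hbar\eta\cdot y'$ has length at least $s/4$ once $s\ge2|u-\hbar y'|$. By integration by parts, the region where this holds and $s\ge\hbar^{1-2\epsilon}$ contributes $O(\hbar^\infty)$. In particular, the term containing $\chi'$ in $PQ_h\varphi$ is negligible for $|u|\le3\rho$. So $Q_d=Q_e+Q_h$ satisfies $PQ_d\varphi=\varphi$ there, up to a negligible error.

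On the core only $s\le\hbar^{1-2\epsilon}$ contributes. Substitute $u=\hbar y$ and $s=\hbar\tilde s$, expand Eq. (12) in $\hbar$, and extend the $\tilde s$ integral to infinity. Each term is an $\eta$ integral of a power of $(\eta^2-1-i0)^{-1}$ against a smooth function, and gives a smooth kernel of polynomial growth. The remainder also has a smooth kernel and is negligible in trace norm.

Let $K_d$ be $\hat wvQ_dv$ with $Q_h$ replaced by this finite expansion. Then $K_d$ is a polynomial in $\zeta$. Expanding the symbol of $Q_e$ as well gives, in operator norm,

$$K_d\sim K_0+\sum_{j\ge1}\hbar^jK_j(\zeta),\tag{13}$$

where $K_j$ has degree at most $2j$ in $\zeta$. Hence $(1+K_d)^{-1}$ is bounded throughout the disc $|\zeta|\le\hbar^{-2\epsilon}$.

For $\rho\le|u|\le3\rho$, Eq. (12) has a single nondegenerate stationary point in $(s,\eta)$, given by the trajectory with $q(\alpha)=u$. Stationary phase yields

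$$Q_d\varphi=i(2\pi)^{-3/2}\hbar^{3/2}e^{-3\pi i/4}(2\det\partial_\alpha q)^{-1/2}e^{iS/\hbar+i\zeta t}\left[\hat\varphi(\omega)+O(\hbar)\right].\tag{14}$$

The dependence on $s$ follows from the transport equation. The constant follows from Eq. (10) as $s\to0$, where $\det\partial_\alpha q\simeq2|u|^3$. In Eqs. (14)–(19), $O(\hbar)$ stands for a full series. Its terms are smooth in $\alpha$ and contain polynomials in $\zeta$ and in the core variables, of degree at most proportional to the order.

To continue this wave through caustics we superpose Gaussians, in the manner of Refs. [18]:

$$I[a](u)=\int Z^{1/2}a(\alpha)e^{i\Phi/\hbar}d\alpha,\qquad\Phi=S+\xi\cdot(u-q)+\tfrac i2|u-q|^2.\tag{15}$$

We need three properties of this integral. First,

$$\partial_\alpha\Phi=-i\,[\partial_\alpha(q+i\xi)]^T(u-q),\tag{16}$$

and the matrix is invertible. By integration by parts, $j$ factors of $u-q$ in the integrand can therefore be exchanged for $\hbar^{\lceil j/2\rceil}$ and derivatives in $\alpha$.

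Second, the Hessian of $i\Phi$ at $u=q$ is $-(\partial q+i\partial\xi)^T\partial q$. On the first outward passage, complex stationary phase [16, Thm. 7.7.5] gives

$$I[a]=(2\pi\hbar)^2e^{-3\pi i/4}(2\det\partial_\alpha q)^{-1/2}e^{iS/\hbar}\,[a+O(\hbar)].\tag{17}$$

Here we used $\det\partial_\alpha(q+i\xi)=2i^3Z$. On any later piece free of caustics, the same formula holds up to a constant phase.

Third,

$$P\,I[a]=-i\hbar\,I\big[(\partial_s-i\zeta|x|)a+O(\hbar)\big].\tag{18}$$

To see this, apply $P$ under the integral and expand in $u-q$. The term of order zero is $p(q,\xi)=0$. By the first property, what remains is $\hbar$ times a series of differential operators with smooth coefficients, acting on $a$. Away from caustics, Eq. (17) and the WKB transport equation identify the leading operator. Caustic points are isolated on each trajectory because $\partial_\xi^2p>0$, so the identification holds everywhere by continuity.

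Let $\chi_\rho(u)$ be a radial cutoff, equal to 1 for $|u|\le3\rho/2$ and to 0 for $|u|\ge2\rho$. Then $P\chi_\rho Q_d\varphi=\varphi+[P,\chi_\rho]Q_d\varphi$. Inverting Eq. (17) order by order, we write the commutator term as $\hbar I[a']$. We cancel it by solving $PI[a]=-\hbar I[a']$ with Eq. (18), taking $a=0$ for small $s$. On the first passage this reproduces $(1-\chi_\rho)Q_d\varphi$. Comparison of Eqs. (14) and (17) shows that, once the trajectory has passed $|u|=2\rho$,

$$a=i(2\pi)^{-7/2}\hbar^{-1/2}e^{i\zeta t}\,[\hat\varphi(\omega)+O(\hbar)].$$

We cut $a$ off between $t=T_0+1$ and $t=T_0+2$. The resulting error is negligible, since $|e^{i\zeta t}|\le C\hbar^{\Lambda(T_0+1)}$ there. The flow is complete in physical time, so $a$ now has compact support, and $I[a]$ can be cut off at large $|u|$ with exponentially small error.

Thus $\psi=\chi_\rho Q_d\varphi+I[a]$ satisfies $P\psi=\varphi+e$. The map $f\mapsto e$ is negligible from $L^2$ into functions in $H^8$ with fixed compact support.

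Every step commutes with the circle. For bounded $f$, which suffices by density, $\psi$ therefore descends to a function in the domain of $H_0$, and $P^{-1}\varphi-\psi=-G_0(e/|x|)$. By Eq. (8), this difference is bounded on the core by $\hbar^{-C}\sup|e|$. On a bounded set in $\mathbb R^4$ the inclusion $H^8\subset H^3$ is trace class, and $H^3\subset L^\infty$. So the error in $K$ is negligible in trace norm.

It remains to evaluate $I[a]$ on the core, where

$$e^{i\Phi/\hbar}=e^{i(S-\xi\cdot q)/\hbar-|q|^2/2\hbar}\;e^{i\xi\cdot y}\;e^{q\cdot y-\hbar|y|^2/2}.$$

Only returning trajectories contribute. Expand the last factor, and use $|\xi|=1+O(|q|^2)$ to replace $\xi$ by $\hat\xi=\xi/|\xi|$ in the second. Then remove the powers of $q$ by Eq. (16) at $u=0$. We obtain $K=K_d+K_r$, up to an error negligible in trace norm, with

$$K_r=\frac i{32\pi^2}\int d\mu\;e^{i\zeta t}\left[\hat wv\,\Pi|e_{\hat\xi}\rangle\langle e_\omega|\Pi\,v+O(\hbar)\right].\tag{19}$$

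The domain is $\Omega$, extended to the cutoff in $t$. The trace norm of $K_r$ is $O(\hbar^{\Lambda t_0})$.

We can now evaluate Eq. (9). With $X=(1+K_d)^{-1}(K-K_d)$,

$${\rm Tr}\left[(1+K)^{-1}\partial_\zeta K\right]={\rm Tr}\left[(1+K_d)^{-1}\partial_\zeta K_d\right]+\partial_\zeta{\rm Tr}\ln(1+X).\tag{20}$$

The first term does not contribute. Near the segment, $\partial_\zeta K_d=\partial_\zeta K-\partial_\zeta(K-K_d)$ has trace norm bounded by a power of $1/\hbar$. Being a polynomial in $\zeta$, it obeys such a bound on the whole disc $|\zeta|\le\hbar^{-2\epsilon}$. The first term is then holomorphic and polynomially bounded on that disc. On the much shorter segment it equals one of its Taylor polynomials, up to a negligible error. Finally, $\int F(\zeta)\zeta^jd\zeta=0$ because $g$ vanishes near $t=0$.

In the second term we expand the logarithm. Powers $X^k$ with $kt_0\ge T_0+1$ are negligible. For the others, Eqs. (11), (13) and (19) give

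$${\rm Tr}\,X^k=(-1)^k\int e^{i\zeta T}\left[\prod_{j=1}^k\tau(n_{j+1},n'_j)+O(\hbar)\right]\prod_{j=1}^kd\mu_j,\tag{21}$$

where every correction is smooth in the trajectory labels and polynomial in $\zeta$. We restore the full line of integration and use

$$\int F(\zeta)\zeta^je^{i\zeta T}d\zeta=2\pi(-i\partial_T)^jg(T).$$

This gives Eq. (7) and its expansion, with a remainder $O(\hbar^{\Lambda-C})$. The coefficients do not depend on $\Lambda$, which is arbitrary. No step divided by a stability determinant of a returning orbit, so the estimates are uniform as stated. This completes the proof.

Two extensions need no new argument. If the fields and core are axially symmetric, every step commutes with rotations about the axis. The trace at fixed $m$ is then obtained by keeping only the $m$ component of $\tau$.

The core may also have finitely many internal states with scaled energies $\varepsilon_c$, coupled by a matrix $W$, as for the molecules of Ref. [9]. Then $P$ is diagonal in $c$ and the treatment of $K_0$ is unchanged. Equation (7) holds with $\tau$ a matrix in the channels, each $d\mu_j$ taken at the energy $E-\varepsilon_{c_j}$, and a sum over the $c_j$.

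We turn to the limiting cases. The measure $d\mu$ concentrates on closed orbits, where $q=0$. At such a point, take axes along $\xi$, along the circle, and transverse to both. Let $\mathsf a$ and $\mathsf b$ be the $2\times2$ transverse blocks of $\partial q/\partial\omega$ and $\partial\xi/\partial\omega$.

Conservation of $p$ and of the circle's generator, together with $d\xi/ds=0$ at the origin, gives $Z=\pm\det(\mathsf a+i\mathsf b)$. After a shift of $s$, the Hessian of $i\Phi$ is $-{\rm diag}\big(4,(\mathsf a+i\mathsf b)^T\mathsf a\big)$. The angular momentum on return has size $|L|=|q_\perp|/2$, and $|\delta n|=2|\delta\omega|$. So $\partial L/\partial n=\mathsf a/4$, up to rotations. If this matrix is invertible, stationary phase gives the orbit the weight

$$\int d\mu\simeq2\pi\hbar\,\left|\det\frac{\partial L}{\partial n}\right|^{-1/2}e^{i(S/\hbar-\pi\nu/2)},\tag{22}$$

with $\nu$ an integer and relative error $O(\hbar)$. For isolated closed orbits, as expected in crossed fields, each core encounter therefore costs a factor $\hbar$ rather than $\sqrt\hbar$. Equation (22) also covers the orbit along a magnetic field, for which Ref. [3] gives no formula.

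With axial symmetry, the other closed orbits form circles with polar angles $\theta$ and $\theta'$ at departure and arrival. The azimuthal column of $\mathsf a$ vanishes, and that of $\mathsf b$ has length $\sin\theta'/\sin\theta$. The same calculation gives

$$\int d\mu\simeq2\pi\left|\frac{2\pi\hbar\sin\theta\sin\theta'}{\partial L/\partial\theta}\right|^{1/2}e^{i(S/\hbar-\pi\nu/2-\pi/4)}.\tag{23}$$

For $s$-wave scattering this is multiplied by $\tau=(e^{2i\delta_0}-1)/4\pi$. The product has the form of Eq. (5) of Ref. [3], including the phase $-\pi/4$, with $\partial L/\partial\theta$ in the role of $m_{12}$. We obtain $(\sin\theta)/2$ where $\sin(\theta/2)$ is printed there.

When two such families merge, as near the peak $D_2$, Eq. (23) diverges but Eq. (7) does not. At a generic merger, $L$ is locally a constant plus a quadratic in $\theta$. Hence $\mathcal M_1=O(\hbar^{1/4})$, and the single-encounter term of Eq. (7) is accurate to $O(\hbar^{5/4})$ uniformly across the bifurcation.

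Zero field is the opposite extreme, since every orbit closes. With $\varpi^2=-E/8$ and $\phi=2\varpi s$,

$$q=\frac{\omega\sin\phi}\varpi,\qquad\xi=\omega\cos\phi,\qquad Z=(\cos\phi-i\varpi\sin\phi)\left(\cos\phi-\frac{i\sin\phi}\varpi\right)^3.$$

At the $j$th return, $Z^{1/2}=1$ and $n'=n$. Integration over $s$ turns $d\mu$ into $e^{2\pi ijn^*}dn$, where $n^*=(\hbar\sqrt{-2E})^{-1}$. All numbers of encounters now contribute at the same order. They are summed by the identity $\sum_k\frac jk\binom{j-1}{k-1}(\mathcal S-1)^k=\mathcal S^j-1$. For a spherical core and Kepler period $T_K$, the result is

$$\Delta=\sum_{j\ge1}T_K\,g(jT_K)\,e^{2\pi ijn^*}\sum_l(2l+1)\left(e^{2ij\delta_l}-1\right)+O(\hbar).\tag{24}$$

This is the Poisson sum of the Rydberg formula, in which $n^*+\delta_l/\pi$ is an integer. It checks both the normalization and the phase of Eq. (6).

Finally, we compare Eq. (7) with the classical description. Take a uniform magnetic field of small fixed scaled strength $B$, with $E=-\frac12$ and $T_K=2\pi$, and consider the spectrum summed over $m$. Take the screened Coulomb core $W=-\lambda e^{-r}/r$, for which $w=-\lambda e^{-|y|^2/8}$. The Fourier transform of a Gaussian is positive. By Eq. (11), the Born term of $\tau$ therefore vanishes nowhere, and neither does $\tau$ for small $\lambda>0$.

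By Moser's averaging theorem [19], the periodic orbits of hydrogen with period near $2\pi$ correspond one-to-one to the critical points of the averaged perturbation on the space $S^2\times S^2$ of Kepler orbits, provided these are nondegenerate. Here that perturbation is proportional to $L_z$, which has four critical points, all nondegenerate. They give two axial orbits of period exactly $2\pi$ and two circular orbits of period $2\pi\mp4\pi B+O(B^2)$.

For orbits launched from the nucleus, $\int r^2dt=5\pi(-2E)^{-7/2}$ over one Kepler period. The diamagnetic torque then gives

$$|L|=\tfrac{5\pi}8B^2|\sin2\theta|\,[1+O(B^2)]$$

on return, the zeros being fixed by symmetry. So the only closed orbits after one period are the axial ones and the perpendicular family, and all are nondegenerate.

The diamagnetic term shifts the action of the perpendicular family by $-\frac{5\pi}8B^2(-2E)^{-7/2}$. Its duration is therefore $T_R=2\pi-\frac{35\pi}8B^2+O(B^4)$. These orbits return rotated by the Larmor angle, and $T_R$ is not the period of any orbit. Choose $g$ with $g(T_R)=1$ and with support so narrow that it contains no period. Equations (7) and (23) then give

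$$|\Delta|=c\sqrt\hbar\,[1+O(\hbar)],\qquad c>0.\tag{25}$$

Now add the core to the classical Hamiltonian, which becomes $p+w(u/\hbar)$. Inside $|u|<\rho$ we have $d^2|u|^2/ds^2=8+O(\lambda+\rho^2)$, because $y\cdot\nabla w=O(\lambda)$. Hence $|u|\ge|s-s_*|$ on each passage, where $s_*$ is the moment of closest approach. The impulse $\int\hbar^{-1}|\nabla w(u/\hbar)|\,ds$ from the core is then $O(\lambda)$, uniformly in $\hbar$. Outside the ball the core force itself is $O(\lambda)$.

By Gronwall's inequality, trajectories over bounded times converge to hydrogenic ones as $\lambda\to0$, uniformly in $\hbar\le1$. The regularized energy surfaces lie in a fixed compact set. If there were periodic orbits with period in ${\rm supp}\,g$ for arbitrarily small $\lambda$, they would accumulate on a hydrogenic one, and there is none.

For each small $\lambda>0$ and every $\hbar\le1$, neither the atom nor hydrogen therefore has a classical periodic orbit in the window. Their spectra nevertheless differ there by the amount (25). No sum over real periodic orbits of the model potential, however unstable, can reproduce this peak.

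In conclusion, the diffractive correction to the level density has a complete semiclassical expansion for every short-range core and all fields of the class (1). Its leading term needs only hydrogenic trajectories and the threshold scattering matrix, and its error is controlled whether closed orbits are isolated, bifurcating or fully degenerate. The result concerns one-electron models and fixed time windows. Power-law tails, such as that due to core polarization, lie outside assumption (2), and we have made no numerical comparison.

On the question left open in Ref. [3], the example shows that classical chaos cannot be the general explanation of core-induced modulations, while the diffractive formula holds for all cores of the class (2). Classical orbit sums such as those of Ref. [12] may still be useful approximations for a core large enough that $\tau$ itself is semiclassical.

---

[1] M. C. Gutzwiller, *Chaos in Classical and Quantum Mechanics* (Springer, 1990).

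[2] D. Wintgen, Phys. Rev. Lett. **58**, 1589 (1987).

[3] P. A. Dando, T. S. Monteiro and S. M. Owen, Phys. Rev. Lett. **80**, 2797 (1998); chao-dyn/9803020.

[4] G. Vattay, A. Wirzba and P. E. Rosenqvist, Phys. Rev. Lett. **73**, 2304 (1994).

[5] M. L. Du and J. B. Delos, Phys. Rev. A **38**, 1913 (1988); J. Gao and J. B. Delos, Phys. Rev. A **46**, 1455 (1992).

[6] P. A. Dando, T. S. Monteiro, D. Delande and K. T. Taylor, Phys. Rev. Lett. **74**, 1099 (1995).

[7] B. E. Granger and C. H. Greene, Phys. Rev. A **62**, 012511 (2000).

[8] T. Bartsch, J. Main and G. Wunner, Phys. Rev. A **67**, 063411 (2003).

[9] A. Matzkin and T. S. Monteiro, nlin/0106014.

[10] M. W. Beims and G. Alber, J. Phys. B **29**, 4139 (1996); J. A. Shaw and F. Robicheaux, Phys. Rev. A **58**, 3561 (1998).

[11] L. Hillairet, Comm. Partial Differential Equations **27**, 1751 (2002); H. Ueberschär, arXiv:1109.4329.

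[12] B. Hüpper, J. Main and G. Wunner, Phys. Rev. Lett. **74**, 2650 (1995); Phys. Rev. A **53**, 744 (1996).

[13] P. A. Dando and T. S. Monteiro, physics/9803019.

[14] P. Kustaanheimo and E. Stiefel, J. Reine Angew. Math. **218**, 204 (1965). For rigorous semiclassical work on Coulomb collisions, see F. Castella, T. Jecko and A. Knauf, math/0702009, and N. Lohr, arXiv:2607.14313.

[15] J. Sjöstrand and M. Zworski, J. Math. Pures Appl. **81**, 1 (2002).

[16] L. Hörmander, *The Analysis of Linear Partial Differential Operators*, Vols. I and II (Springer, 1983).

[17] M. Zworski, *Semiclassical Analysis* (American Mathematical Society, 2012).

[18] M. F. Herman and E. Kluk, Chem. Phys. **91**, 27 (1984); A. Laptev, Yu. Safarov and D. Vassiliev, Comm. Pure Appl. Math. **47**, 1411 (1994). For waves from localized sources, see A. Anikin, S. Dobrokhotov, V. Nazaikinskii and M. Rouleux, arXiv:1808.00047.

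[19] J. Moser, Comm. Pure Appl. Math. **23**, 609 (1970).
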